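# Cracked rotor vibrations: the exact multifractal spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The singularity spectrum of a cracked rotor is derived from its equations of motion. For a flexible shaft with a disk and a bilinear breathing crack at midspan, each opening or closing of the crack adds a damped copy of Riemann's function to the disk acceleration. The displacement then has the spectrum $f(h)=4h-10$ on $5/2\le h\le 11/4$, however weak the breathing is, whereas the healthy response is analytic. An explicit magnetic actuator force is given which makes a weakly breathing crack visible in this spectrum.

*Keywords:* breathing crack, Hölder exponent, health monitoring.

A rotating shaft is bent back and forth at every revolution, and the fatigue cracks which result have to be found while the machine is running. Litak and Sawicki [1] proposed the singularity spectrum $f(h)$ of the measured displacement for this purpose. In their experiment a crack moved the peak $h_0$ by 3–4%. It changed the width $\Delta h$ by 0.4% without a magnetic actuator and by 3.6% with one. Other indicators use combination frequencies [2], superharmonics [3], or Hölder exponents of isolated events [4]. We know of no earlier proof that a crack makes the response multifractal.

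Here we give such a proof for a continuous model of that rotor, and replace the small empirical shift by an exact alternative. Without switching of the crack there are no exponents below 3. With switching, a universal spectrum appears. The mechanism involves Riemann's function

$$R(t)=\sum_{n\ge1}\frac{e^{in^2t}}{n^2},$$

whose spectrum was found by Jaffard [5]. Related series arise in vortex filaments [6,7] and in beams [8], where they come from singular initial data. In our rotor the loads are smooth, the motion is damped, and the singularities are produced by the nonlinearity.

The rotor consists of a simply supported Euler–Bernoulli shaft with a disk and a crack at midspan. We consider motions symmetric about the disk, so that it does not tilt. Half of the shaft is scaled to $0\le x\le\pi$, with unit stiffness and density. Let $w(x,t)\in\mathbb R^2$ be the deflection, $u=w(0,t)$ the disk displacement, and $\theta=w_x(0,t)$ half of the slope jump at the crack. The equations are

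$$
\begin{aligned}
&w_{tt}+2\gamma w_t+w_{xxxx}=g,\qquad w(\pi,t)=w_{xx}(\pi,t)=0,\\
&\mu(\ddot u+2\gamma\dot u)+w_{xxx}(0,t)=\mu g+F(t),\\
&w_{xx}(0,t)=\kappa\theta-\sigma,\qquad \sigma=\delta\max(p,0)\,e,\qquad p=e\cdot\theta .
\end{aligned}\tag{1}
$$

Here $\mu>0$ is half of the disk mass, $g$ is gravity, and $F$ is a finite sum of harmonics (unbalance and actuator). The vector $e(t)=(\cos\Omega t,\sin\Omega t)$ is the opening direction. The crack is a hinge in the spirit of Gasch [9]. Its stiffness $\kappa$ drops by $\delta\in[0,\kappa)$ in the direction $e$ when $p>0$. The breathing is thus determined by the motion and is not prescribed. For a healthy shaft the last line is replaced by $\theta=0$.

We first need the modes for $\delta=0$. They have frequencies $\omega=k^2$ and are proportional to

$$\sin k(\pi-x)+D\,\frac{\sinh k(\pi-x)}{\cosh k\pi}.$$

With $S=\sin k\pi$, $C=\cos k\pi$, $T=\tanh k\pi$, the conditions at $x=0$ read $k(S-DT)=\kappa(C+D)$ and $C-D=\mu k(S+DT)$. Eliminating $D$ gives

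$$\tan k\pi=\frac{(1+\kappa\mu)kT+2\kappa}{2\mu k^2T+(1+\kappa\mu)k}>0 .$$

Each interval $(n,n+\frac12)$, $n\ge0$, contains a root. Min–max comparison with a pinned–pinned beam gives $k_n\ge n$, so $k_n\in(n,n+\frac12)$ and $|\omega_n-\omega_m|\gtrsim|n^2-m^2|$.

Normalize the modes by $\int\phi_n^2+\mu\phi_n(0)^2=1$ and put $\beta_n=\phi_n'(0)$. This number is nonzero, since otherwise $\tan k\pi=-T$. We assume $0<\gamma<\omega_0$. For large $n$ we have $S,D=O(1/n)$, and therefore

$$
\begin{gathered}
\nu_n:=\sqrt{\omega_n^2-\gamma^2}=n^2+\alpha+O(n^{-1}),\qquad \alpha=\frac{\kappa+1/\mu}{\pi},\\
c_n:=\frac{\beta_n^2}{\nu_n}=\frac2\pi+O(n^{-1}),\qquad
d_n:=\frac{\phi_n(0)}{\beta_n}=-\frac1{\mu n^2}+O(n^{-3}).
\end{gathered}\tag{2}
$$

For $w=\sum w_n(t)\phi_n(x)$, system (1) becomes, with constants $g_n$,

$$\ddot w_n+2\gamma\dot w_n+\omega_n^2w_n=\beta_n(\sigma+d_nF)+g_n,\qquad \theta=\sum\beta_nw_n .\tag{3}$$

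A *steady motion* is a solution for all $t\in\mathbb R$ with $\sum(\omega_n^2|w_n|^2+\omega_n^2|\dot w_n|^2+|\ddot w_n|^2)$ bounded. It need not be periodic. We call it *regular* if the zeros $t_j$ of $p$, the switching times, are simple and their number per unit time is bounded. Theorem 3 shows that such motions exist. For a healthy shaft, or for $\delta=0$, the steady motion is a trigonometric polynomial in $t$.

The time series of the cracked rotor has the following structure. Let $\chi$ be the indicator of $p>0$, and put

$$K=\delta\chi\,ee^{T},\qquad J_j=\delta|\dot p(t_j)|\,e(t_j).$$

Define the matrix $G$ by $\partial_tG(t,\tau)=(i\alpha-\gamma-iK(t)/\pi)G(t,\tau)$ and $G(\tau,\tau)=I$. Since $K$ is real and symmetric, $G$ is $e^{-\gamma(t-\tau)}$ times a unitary matrix. Real and imaginary parts are taken componentwise, and the dot product is bilinear.

**Theorem 1.** *For every regular steady motion, with no smallness assumption on $\delta$, the acceleration $\ddot u$ is Hölder of order $1/2$ and*

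$$\ddot u(t)=-\frac{2}{\pi\mu}\sum_{t_j<t}\operatorname{Im}\big[R(t-t_j)\,G(t,t_j)J_j\big]+r(t),\tag{4}$$

*where $r$ is Hölder of every order below 1.*

*Proof.* **Step 1: modal amplitudes.** Put $\lambda_n=-\gamma+i\nu_n$, $s=\dot\sigma$ and

$$\xi_n=\frac{\beta_n}{\nu_n}\big(\ddot w_n+(\gamma+i\nu_n)\dot w_n\big).$$

The sequence $n\xi_n$ is bounded in $\ell^2$, uniformly in $t$. Hence $X_n:=\sup_t|\xi_n|\lesssim1/n$, and $\sum\xi_n$ converges uniformly. From (3),

$$\dot\xi_n=\lambda_n\xi_n+c_n(s+d_n\dot F),\qquad \dot\theta=\sum\operatorname{Im}\xi_n,\qquad \dot u=\sum d_n\operatorname{Im}\xi_n .\tag{5}$$

In particular $\dot\theta$ is bounded and continuous. Also $s=K\dot\theta+L\theta$ with $L=\delta\chi\frac{d}{dt}(ee^T)$, and $s$ jumps by $J_j$ at $t_j$.

Write $\rho_n=\dot\theta-\xi_n/(2i)$. Let $U_n(t,\tau)$ be the unitary propagator of $\partial_tU_n=c_nKU_n/(2i)$. The action of mode $n$ on itself is absorbed exactly in $U_n$:

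$$\xi_n(t)=c_n\int_{-\infty}^te^{\lambda_n(t-\tau)}U_n(t,\tau)\big(K\rho_n+L\theta+d_n\dot F\big)(\tau)\,d\tau .\tag{6}$$

**Step 2: decay of the amplitudes.** Define

$$\|z\|_n=\sup_{|I|\le1}\Big|\int_Iz(\tau)e^{-i\nu_n\tau}d\tau\Big|,$$

where $I$ runs over intervals. Suppose a function is bounded and has uniformly bounded variation on unit intervals. By partial integration, its norm $\|\cdot\|_n$ is $O(n^{-2})$, and multiplication by it increases $\|\cdot\|_n$ by at most a constant factor. This applies to $K$, $L$, $\theta$, $\dot F$ and $U_n(t,\cdot)$. Thus (6) and the formula for $s$ give

$$X_n+\|\dot\theta\|_n+\|s\|_n\lesssim\|\rho_n\|_n+n^{-2}.\tag{7}$$

The function $\rho_n$ is the sum of the terms $\xi_m/(2i)$, $m\ne n$, and $-\bar\xi_m/(2i)$, $m\ge0$. Each term $z$ satisfies $\dot z=\lambda z+z^*$, where $\lambda=\lambda_m$ or $\bar\lambda_m$ and $z^*=\pm c_m(s+d_m\dot F)/(2i)$. Therefore

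$$\int_Ize^{-i\nu_n\tau}d\tau=\frac{[ze^{-i\nu_n\tau}]_I-\int_Iz^*e^{-i\nu_n\tau}d\tau}{\lambda-i\nu_n}.\tag{8}$$

The frequency gaps give $\sum|\lambda-i\nu_n|^{-1}\lesssim n^{-1}\log n$. Summing (8), we get

$$\|\rho_n\|_n\lesssim\sum_{m\ne n}\frac{X_m}{|m^2-n^2|}+\frac{X_n}{n^2}+\frac{\log n}{n}\big(\|s\|_n+n^{-2}\big).\tag{9}$$

For large $n$, the terms containing $X_n$ and $\|s\|_n$ can be absorbed in (7). The remaining sum is $O(n^{-2}\log n)$, because $X_m\lesssim1/m$. So $X_m\lesssim m^{-2}\log m$, and inserting this bound makes the sum $O(n^{-2})$. Consequently

$$X_n+\|\dot\theta\|_n+\|s\|_n\lesssim n^{-2},\qquad |\dot\xi_n|\lesssim1 .\tag{10}$$

**Step 3: asymptotics.** Put $\epsilon_n=n^{-3}\log n$. In the boundary term of (8) use

$$\frac1{\lambda-i\nu_n}=-\frac1{i\nu_n}+\frac{\lambda}{i\nu_n(\lambda-i\nu_n)} .$$

Since $|\lambda|X_m\lesssim1$, summation and (10) yield, uniformly for $|I|\le1$,

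$$\int_I\rho_ne^{-i\nu_n\tau}d\tau=-\frac{[\dot\theta e^{-i\nu_n\tau}]_I}{i\nu_n}+O(\epsilon_n).\tag{11}$$

Cut the integral (6) at the switching times and at the integers. On each piece $I$, the weight $V(\tau)=e^{-\gamma(t-\tau)}U_n(t,\tau)$ and the matrices $K$, $L$ are smooth. Integrate by parts, using (11) for the term with $\rho_n$. The remaining integrals contain $\theta$ or $\dot\theta$ with a smooth factor, divided by $\nu_n$, and are $O(n^{-4})$ by (10). So is the term with $d_n\dot F$. Hence

$$\int_IV(K\rho_n+L\theta+d_n\dot F)e^{-i\nu_n\tau}d\tau=-\frac{[Vse^{-i\nu_n\tau}]_I}{i\nu_n}+O\big(\epsilon_n\sup_I|V|\big).$$

The errors are summable over $I$. The boundary terms cancel except at $t$ and at the $t_j$. By (2), replacing $e^{\lambda_n(t-t_j)}U_n(t,t_j)$ by $e^{in^2(t-t_j)}G(t,t_j)$ costs $O(n^{-1}(t-t_j)e^{-\gamma(t-t_j)})$. Away from the switching times we obtain

$$\xi_n=\frac{2}{i\pi n^2}(Z_n-s)+O(\epsilon_n),\qquad Z_n(t)=\sum_{t_j<t}e^{in^2(t-t_j)}G(t,t_j)J_j .\tag{12}$$

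**Step 4: summation.** Let $r_n=\operatorname{Re}\xi_n-\frac{2}{\pi n^2}\operatorname{Im}Z_n$. It is $O(\epsilon_n)$, and it is continuous because the $J_j$ are real. Between switchings, (5) and (12) give

$$\frac{d}{dt}\operatorname{Re}\xi_n=\frac2\pi\operatorname{Re}Z_n+O(n^2\epsilon_n),\qquad \frac d{dt}\operatorname{Im}Z_n=n^2\operatorname{Re}Z_n+O(1).$$

Thus $r_n$ has Lipschitz constant $O(n^2\epsilon_n)$. By (5),

$$\ddot u=\sum d_n(\nu_n\operatorname{Re}\xi_n-\gamma\operatorname{Im}\xi_n),\qquad d_n\nu_n=-1/\mu+O(1/n).$$

Together with (10), this shows that an increment of $\ddot u$ over a time $\Delta$ is $O(\sum\min(n^{-2},\Delta))=O(\Delta^{1/2})$. It also gives (4), with $r$ a sum of terms of size $O(\epsilon_n)$ and Lipschitz constant $O(n^2\epsilon_n)$. The increment of $r$ is $O(\sum\epsilon_n\min(1,n^2\Delta))=O(\Delta\log^2\Delta)$ as $\Delta\to0$. ∎

We now apply the multifractal analysis to the signal $y=b\cdot u$ of a probe with direction $b$. The Hölder exponent $h(t)$ is the supremum of those $H$ for which $|y(t')-P(t')|\lesssim|t'-t|^H$ near $t$, for some polynomial $P$ of degree at most $H$. The spectrum $f(H)$ is the Hausdorff dimension of $\{t:h(t)=H\}$.

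Jaffard's theorem cannot be applied term by term in (4). There are in general infinitely many terms, each has a dense set of singularities, and they may cancel. To deal with this, let

$$\Gamma(x)=\lim_{N\to\infty}\frac1N\sum_{n\le N}e^{in^2x},\qquad M_\tau(t)=\sum_{t_j<t}\Gamma(\tau-t_j)\,b\cdot G(t,t_j)J_j .$$

The limit exists by periodicity for $x\in\pi\mathbb Q$, and it is zero otherwise by Weyl's theorem. A *phase* is a maximal open interval without switching. On each phase $M_\tau$ is real-analytic in $t$. We call the phase *active* if some $M_\tau$ is not identically zero on it.

**Theorem 2.** *Consider a regular steady motion with $\delta>0$.*

*(i) Everywhere $h\ge5/2$, and $\dim\{h\le H\}\le4H-10$ for $5/2\le H\le11/4$. If the crack never switches, then $h\ge3$ everywhere.*

*(ii) On every open subinterval of an active phase,*

$$\boxed{f(H)=4H-10,\qquad \tfrac52\le H\le\tfrac{11}4 .}$$

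*There $h=11/4$ almost everywhere, and $f(H)<1$ for all $H>11/4$.*

*(iii) If $b\cdot e(t_j)\ne0$, at least one of the two phases adjoining $t_j$ is active. If moreover $t_j-t_i\notin\pi\mathbb Q$ for all $t_i<t_j$, the phase starting at $t_j$ is active.*

In particular, at every switching at least one of two orthogonal probes records this spectrum.

The proof needs many instants at which no cancellation occurs. We find them by averaging over fractions with prime denominators, an idea used by Chamizo and Ubis [10]. We also use the large sieve inequality [11]: for numbers $z_n$ supported on $M$ consecutive integers,

$$\sum_{q\le Q}\ \sum_{\substack{k \bmod q\\(k,q)=1}}\Big|\sum_nz_ne^{2\pi ikn/q}\Big|^2\le(M+Q^2)\sum|z_n|^2 .$$

Fix a smooth $B\ge0$ supported in $[1,2]$, with integral 1. Write $e_q(m)=e^{2\pi im/q}$. For an odd prime $q\nmid l$, the Gauss sum $\mathfrak g_{l,q}=q^{-1}\sum_{m\bmod q}e_q(lm^2)$ has modulus $q^{-1/2}$.

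**Lemma.** *Let $a_n\in\mathbb C^2$ be bounded, and suppose that $A=\lim N^{-1}\sum_{n\le N}a_ne^{in^2\tau}$ exists. Fix $\varepsilon_0>0$ and put $S_N(x)=\sum a_nB(n/N)e^{in^2x}$. For $N\ge Q$, call $x=\tau+2\pi l/q$ good if $q\in(Q,2Q]$ is prime, $q\nmid l$, and*

$$|S_N(x)-\mathfrak g_{l,q}NA|\le\varepsilon_0Nq^{-1/2}.$$

*For large $Q$ and $0<\varrho<1$, the points of $[0,2\pi]$ farther than $\varrho$ from all good points form a set of measure*

$$\lesssim\log^2Q\,\Big(\frac1{\varrho Q^2}+\frac1Q+\frac QN\Big).\tag{13}$$

*Proof.* Let $\hat a(\zeta)=\sum a_nB(n/N)e^{in^2\tau}e^{2\pi in\zeta}$. By partial summation, $\hat a(0)=N(A+o(1))$. Expand $e_q(ln^2)$ in a finite Fourier series and complete the square. This gives

$$S_N(x)=\mathfrak g_{l,q}\sum_{k\bmod q}e_q(l'k^2)\,\hat a(k/q),\qquad 4ll'\equiv-1\pmod q .$$

A residue has at most two square roots modulo $q$. Hence, by Parseval's identity,

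$$\sum_{l=1}^{q-1}|S_N(x)-\mathfrak g_{l,q}\hat a(0)|^2\le2\sum_{k=1}^{q-1}|\hat a(k/q)|^2 .$$

By the large sieve, the sum of the right-hand sides over $q$ is $O(N^2+NQ^2)$. So only $O(Q+Q^3/N)$ pairs $(l\bmod q,\,q)$ fail to be good, including those with $q\mid l$.

Take a smooth $\varphi\ge0$ supported in $[-1,1]$, with integral 1, and let

$$\mathcal N(t)=\sum_q\sum_{l\in\mathbb Z}\varphi\Big(\frac{t-\tau-2\pi l/q}{\varrho}\Big),$$

with $q$ running over the primes in $(Q,2Q]$. Its mean is $\overline{\mathcal N}\asymp\varrho Q^2/\log Q$. Its $k$-th Fourier coefficient has modulus $\frac{\varrho}{2\pi}|\hat\varphi(\varrho k)|\sum_{q\mid k}q$. For every integer $m\ge1$ we have $\sum_{k\ne0,\,m\mid k}|\hat\varphi(\varrho k)|^2\lesssim1/(\varrho m)$. The variance of $\mathcal N$ is therefore

$$\lesssim\varrho\sum_{q,q'}\frac{qq'}{\operatorname{lcm}(q,q')}\lesssim\varrho Q^2 .$$

By Chebyshev's inequality, $\mathcal N\le\overline{\mathcal N}/2$ only on a set of measure $O(\log^2Q/(\varrho Q^2))$. The pairs that are not good contribute $O(\varrho(Q+Q^3/N))$ to the integral of $\mathcal N$. Their contribution thus reaches $\overline{\mathcal N}/2$ only on a set of measure $O((1/Q+Q/N)\log Q)$. Outside these two sets there is a good point within distance $\varrho$. ∎

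*Proof of Theorem 2.* Fix a phase and a point $t_*$ in it. On this phase, (4) reads

$$\ddot y=\operatorname{Im}(v\cdot\Phi)+b\cdot r,\qquad \Phi(t)=\sum_{n\ge1}\frac{a_ne^{in^2t}}{n^2},\tag{14}$$

where

$$v(t)=-\frac2{\pi\mu}G(t,t_*)^Tb,\qquad a_n=\sum_{t_j<t_*}e^{-in^2t_j}G(t_*,t_j)J_j .$$

The $a_n$ are bounded and $v$ is analytic. For every $\tau$ the mean $A$ of the Lemma exists, and $v\cdot A=-2M_\tau/(\pi\mu)$.

**Part (i).** The bounds $h\ge5/2$ and $h\ge3$ follow by integrating Theorem 1 twice. For the dimension we use the standard upper bound argument of the multifractal formalism [12].

An integer $m$ has $O(m^\varepsilon)$ representations as a sum of two squares. Hence the block $N\le n<2N$ of $\Phi$ has $L^4$ norm $O(N^{-3/2+\varepsilon})$. Its frequencies are of order $N^2$, so $\Phi\in W^{\eta,4}$ locally for every $\eta<3/4$. For $1/4<\eta<3/4$, the fractional Morrey inequality gives

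$$\operatorname{osc}_I\Phi\lesssim|I|^{\eta-1/4}\,\mathfrak m(I)^{1/4},\qquad \mathfrak m(I)=\int_I\int_{|x'-x|<1}\frac{|\Phi(x)-\Phi(x')|^4}{|x-x'|^{1+4\eta}}\,dx'dx$$

for intervals with $|I|<1$. The measure $\mathfrak m$ is locally finite. Let $0<d\le1$. By Vitali's covering lemma, $\mathfrak m([t-\Delta,t+\Delta])=O(\Delta^d)$ for all $t$ outside a set of dimension at most $d$. At such $t$, (14) gives $h(t)\ge2+\eta-1/4+d/4$. Letting $\eta\to3/4$ proves (i), since the switching times are countable.

**Part (ii).** Choose $\tau$ with $M_\tau\not\equiv0$. Its zeros are isolated, so we may work in the interior of a compact interval $I_0$ of the phase on which $v\cdot A\ne0$.

Let $\psi$ be the Schwartz function for which $\int\psi(z)e^{i\omega z}dz$ equals $\omega B(\sqrt\omega)$ for $\omega>0$ and vanishes for $\omega\le0$. All its moments vanish. Consider the wavelet coefficient

$$W(x)=\int\ddot y(x+z/N^2)\,\psi(z)\,dz=N^4\int y(x+z/N^2)\,\psi''(z)\,dz .$$

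If $h(t)>H$, the second expression gives $|W(x)|\lesssim N^4(N^{-2}+|x-t|)^H$.

In the first expression insert (14), and freeze $v$ and $r$ at $x$. Both are Hölder of order $9/10$, and $\ddot y$ is bounded outside the phase. Negative frequencies do not contribute. Uniformly on $I_0$ we get

$$W(x)=\frac{v(x)\cdot S_N(x)}{2iN^2}+O(N^{-9/5}).$$

Choose $\varepsilon_0$ small. At every good $x\in I_0$ we then have $|W(x)|\gtrsim N^{-1}Q^{-1/2}$, because this quantity is at least $N^{-3/2}$. Thus, for large $Q$ and good $x\in I_0$,

$$h(t)>H\quad\Longrightarrow\quad N^{-5}Q^{-1/2}\lesssim(N^{-2}+|x-t|)^H .\tag{15}$$

From now on $Q$ runs through the powers of 2.

*Exponents between $5/2$ and $11/4$.* Put $d=4H-10\in(0,1)$ and $N=Q^{1/d}$, so that $N^{-5}Q^{-1/2}=N^{-2H}$. Let $E_d$ be the set of points lying at distance less than $N^{-2}$ from a good point for infinitely many $Q$. By (15), $h\le H$ on $E_d$ in the interior of $I_0$.

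For $\varrho=Q^{-2}\log^3Q$ the bound (13) tends to zero. So almost every point lies within $\varrho$ of a good point for infinitely many $Q$.

We now apply the mass transference principle [13, Theorem 2], as is done for twisted Riemann functions in [7]. It concerns a dimension function $\Lambda$ with $\Lambda(z)/z$ monotonic, and intervals with radii $z_i\to0$. If the concentric intervals with radii $\Lambda(z_i)$ have a limsup set of full measure, then the original limsup set has full Hausdorff $\Lambda$-measure in every interval.

Take $\Lambda(z)=z^d\log^3(1/z)$ for small $z$. Since $\Lambda(N^{-2})\ge\varrho$, the set $E_d$ has infinite $\Lambda$-measure in every interval. By (i), $\{h<H\}$ is a countable union of sets of dimension below $d$, and so has zero $\Lambda$-measure. Hence $f(H)\ge d$, and (i) gives equality.

*The exponent $5/2$.* Each $E_d$ is a dense $G_\delta$ set. By Baire's theorem, their intersection over $d=1/2,1/3,\dots$ is dense. On it $h=5/2$, so $f(5/2)=0$ by (i).

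*Exponents from $11/4$ upwards.* Take $0<\varepsilon<1$, $N=Q^{1+\varepsilon}$ and $\varrho=Q^{-2+\varepsilon}$. Suppose that

$$h(t)>\frac{11/2+5\varepsilon}{2-\varepsilon}.$$

By (15), for all large $Q$ the point $t$ is farther than $2\varrho$ from every good point. Its $\varrho$-neighbourhood then lies in the set (13), which has measure $O(Q^{-\varepsilon}\log^2Q)$. For each $Q$, such points are covered by $O(Q^{2-2\varepsilon}\log^2Q)$ intervals of length $\varrho$. They therefore form a set of dimension at most $(2-2\varepsilon)/(2-\varepsilon)<1$.

The threshold tends to $11/4$ as $\varepsilon\to0$. Thus $f(H)<1$ for $H>11/4$, and $\{h>11/4\}$ is a null set. By (i), so is $\{h<11/4\}$. Hence $h=11/4$ almost everywhere and $f(11/4)=1$.

**Part (iii).** Since $\Gamma(0)=1$, the function $M_{t_j}$ jumps by $b\cdot J_j\ne0$ at $t_j$. It cannot vanish on both sides. Under the additional assumption, it is zero just before $t_j$. ∎

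It remains to show that regular motions exist, and to describe the role of the actuator. Let $\theta_0$ be the steady slope for $\delta=0$, and let $p_0=e\cdot\theta_0$.

**Theorem 3.** *Suppose that $\inf_t(|p_0|+|\dot p_0|)>0$. For all sufficiently small $\delta>0$ there is exactly one steady motion. It is regular, and its switching times correspond one to one to the zeros of $p_0$, with displacements $O(\delta)$.*

*Proof.* Given a bounded $\theta$, form $\sigma$, take the bounded solutions of the linear equations in (3), and put $\mathcal T\theta=\sum\beta_nw_n$. After multiplication by $e^{\gamma t/2}$, the dependence of $\mathcal T\theta-\theta_0$ on $\sigma$ is a causal convolution. Its Fourier multiplier satisfies

$$\Big|\sum_n\frac{\beta_n^2}{(\gamma/2+i\omega)^2+\nu_n^2}\Big|\le\sum_n\frac{c_n}{|\gamma/2+i(|\omega|-\nu_n)|}\le C_0$$

uniformly in $\omega$, by the frequency gaps. The map $\theta\mapsto\sigma$ has Lipschitz constant $\delta$. So for $\delta C_0<1$, $\mathcal T$ is a contraction in $L^2((-\infty,t_*),e^{\gamma t}dt)$ for every $t_*$. This proves uniqueness.

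Let $\mathcal S$ be the set of $C^1$ functions with

$$\|\theta-\theta_0\|_{C^1}\le\varepsilon,\qquad \|\dot\theta-\dot\theta_0\|_n\le\varepsilon(n+1)^{-2}\quad(n\ge0).$$

Since $\ddot p_0$ is bounded, for a small fixed $\varepsilon$ the zeros of the corresponding $p$ are simple, uniformly separated, and in one-to-one correspondence with those of $p_0$. As in Step 2, $\|\sigma\|_n+\|s\|_n\lesssim\delta(n+1)^{-2}$ on $\mathcal S$.

The changes caused by $\sigma$ in $\xi_n$ and in $\beta_nw_n$ are, respectively,

$$c_n\int_{-\infty}^te^{\lambda_n(t-\tau)}s\,d\tau,\qquad c_n\operatorname{Im}\int_{-\infty}^te^{\lambda_n(t-\tau)}\sigma\,d\tau .$$

Both are $O(\delta(n+1)^{-2})$. Hence $\|\mathcal T\theta-\theta_0\|_{C^1}\lesssim\delta$. Summing (8) as in (9) gives $\|\frac d{dt}(\mathcal T\theta-\theta_0)\|_n\lesssim\delta(n+1)^{-2}$. Thus $\mathcal T\mathcal S\subset\mathcal S$ for small $\delta$.

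The iterates of $\theta_0$ converge by contraction. Their derivatives are equicontinuous, because $\xi_n=O(n^{-2})$ and $\dot\xi_n=O(1)$. The limit is therefore a fixed point in $\mathcal S$. The same modal bounds show that it is a steady motion, and the $C^1$ estimate locates the zeros. ∎

Now let the actuator apply a force of magnitude $P$ rotating with frequency $\varpi\ne0,\Omega$. Then

$$p_0=A_u+A_g\cos(\Omega t+\varphi_1)+A_a\cos((\varpi-\Omega)t+\varphi_2),$$

where $A_u$ comes from unbalance, $A_g\ge0$ from gravity, and

$$A_a=P\,\Big|\sum_n\frac{\beta_n^2d_n}{\omega_n^2-\varpi^2+2i\gamma\varpi}\Big| .$$

The last factor is never zero. Otherwise the forced shape $\phi$ would have $\phi'(0)=\phi''(0)=0$. Then $\phi'$ would be an eigenfunction of the self-adjoint clamped–sliding beam with the nonreal eigenvalue $\varpi^2-2i\gamma\varpi$, which is impossible.

For small $\delta$, Theorems 2 and 3 give three regimes.

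- If $P=0$ and $|A_u|<A_g$, gravity makes the crack switch, and the spectrum $4h-10$ appears.
- If $P=0$ and $|A_u|>A_g$, the crack never switches, and it leaves no exponent below 3.
- For any gravity and unbalance, the spectrum appears as soon as

$$A_a^2>(|A_u|+A_g)^2+\Big(\frac{A_g\Omega}{\varpi-\Omega}\Big)^2 .\tag{16}$$

Indeed, (16) keeps the vector $(p_0,\dot p_0/(\varpi-\Omega))$ away from zero and forces $p_0$ to change sign. The ratio $\varpi/\Omega$ may be irrational.

These findings make the proposal of [1] precise. On active phases the peak is exactly $h_0=11/4$, and the rising branch has width exactly $1/4$. These numbers do not depend on speed, damping, disk mass or crack size, so no healthy baseline enters them. The severity appears in the amplitudes $J_j$ of (4). A notch that does not switch cannot produce this spectrum.

The distributed inertia of the shaft is essential. With finitely many degrees of freedom and the same crack law, a regular motion is analytic on each phase and cannot be multifractal.

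In summary, a switching crack turns the analytic response of the rotor (1) into a multifractal one with a universal spectrum, and a sufficiently strong actuator makes a weakly breathing crack switch. The result has limits. It assumes a midspan crack with finite closed stiffness and no grazing. Existence is proved only for small $\delta$, and the null set where $h>11/4$ is not classified. In a real shaft, shear deformation, material damping and sensor noise will restrict the scaling to a finite range. The values $h_0\approx1.5$ reported in [1] lie below $5/2$, so they cannot be the true Hölder exponents of this model, and we do not claim to reproduce them. No experiments or simulations were performed.
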